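\documentclass{amsart}
\usepackage{amssymb, amsmath}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hes}{Hes}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\Id}{Id}

\begin{document}

\title[Conformally flat Lorentzian gradient Ricci solitons]{A Short Proof of the Classification of Locally Conformally Flat Lorentzian Gradient Ricci Solitons}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 {\it Mathematics Subject Classification}: 53C21, 53C50, 53C25.}
\keywords{Gradient Ricci solitons, Schouten tensor, Robertson-Walker metrics, plane waves}

\begin{abstract}
Brozos-V\'azquez, Garc\'{\i}a-R\'{\i}o and Gavino-Fern\'andez proved that a locally conformally flat Lorentzian gradient Ricci soliton is locally a Robertson-Walker warped product or a plane wave, according to the causal character of the gradient of its potential. We give a short proof that uses only textbook curvature formulae. A single lemma on the Schouten operator serves both cases, and the plane wave coordinates are read off from a flat conformal metric.
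\end{abstract}

\maketitle

\section{Introduction}\label{se:1}

Let $(M,g)$ be a Lorentzian manifold of dimension $n+2$, with Ricci tensor $\rho$ and scalar curvature $\tau$. A smooth function $f$ makes $(M,g,f)$ a \emph{gradient Ricci soliton} when
\begin{equation}\label{soliton}
\Hes_f+\rho=\lambda g
\end{equation}
for a constant $\lambda$. The soliton is \emph{steady} when $\lambda=0$. As usual, a vector $V$ is \emph{null} if $V\neq0$ and $g(V,V)=0$.

In Riemannian signature, local conformal flatness forces a gradient Ricci soliton to be a warped product near the regular points of $f$ (see \cite{Cao-Chen, Catino}). In Lorentzian signature the level sets of $f$ may be degenerate, and a second family appears. The classification is due to Brozos-V\'azquez, Garc\'{\i}a-R\'{\i}o and Gavino-Fern\'andez \cite[Theorem 1]{BGG}. Our aim is to give a simpler proof of it, in the following form.

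\begin{theorem}\label{mainth}
For a locally conformally flat Lorentzian gradient Ricci soliton $(M,g,f)$ the following hold.
\begin{enumerate}
\item[(i)] Each point where $\|\nabla f\|\neq0$ has a neighborhood isometric to a Robertson-Walker warped product $(I\times N,\ \varepsilon\,dt^2+\psi(t)^2g_N)$. Here $I$ is an interval, $\varepsilon=\pm1$, and $g_N$ has constant sectional curvature.
\item[(ii)] Suppose that $\nabla f$ is null on a non-empty open set $\mathcal U$. Then the soliton is steady, and around each point of $\mathcal U$ there are coordinates $(u,v,x_1,\dots,x_n)$ in which $g$ is the plane wave
\begin{equation}\label{wave}
g=2\,du\,dv+a(u)\sum_{i=1}^n x_i^2\,du^2+\sum_{i=1}^n dx_i^2
\end{equation}
and $f=f_0(u)$, with $f_0''(u)=-\rho_{uu}=n\,a(u)$. The same is true throughout each connected component of $\{df\neq0\}$ that meets $\mathcal U$.
\end{enumerate}
\end{theorem}

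Following \cite{BGG}, we refer to (i) and (ii) as the \emph{non isotropic} and the \emph{isotropic} case.

\begin{remark}\rm
In \cite{BGG} the coefficient of $du^2$ is $a(u)\sum x_i^2+\sum b_i(u)x_i+c(u)$; our coordinates give $b_i=c=0$ directly. The last sentence of (ii) extends the conclusion to all of $M$ when $M$ is connected and $f$ has no critical points. The condition $\nabla f\neq0$ is also used in the proof in \cite{BGG}, and Section~\ref{se:critical} shows that it cannot be dropped.
\end{remark}

The proof in \cite{BGG} computes the Ricci tensor in a separate adapted frame for each case. For (i) it then applies three structure theorems: a criterion for twisted products \cite{PR}, the reduction of twisted to warped products \cite{FGKU}, and the description of conformally flat warped products. For (ii) it uses a theorem of Leistner to recognize a $pp$-wave, passes to $pp$-wave coordinates, integrates the soliton equation there as a system of partial differential equations, and finally imposes conformal flatness. The later extensions to quasi-Einstein manifolds \cite{BGG2, BGV} follow the same route.

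The proof below needs neither adapted frames, nor these structure theorems, nor the theory of $pp$-waves. We show, without reference to the causal character of $\nabla f$, that the Schouten tensor is $\alpha g+\beta\,df\otimes df$, where $\alpha$ and $\beta$ are functions of $f$. Then (i) follows by one integration along the gradient lines. In (ii), a conformal factor depending only on $f$ makes the metric flat, and the linear coordinates of the flat metric give \eqref{wave}.

Several ingredients are borrowed. The first step, computing $R(X,Y)\nabla f$ in two ways, is that of \cite{FG} and \cite{BGG}. The integration in (i) goes back to Brinkmann \cite{Brinkmann}. It also appears in Catino's Riemannian argument \cite{Catino}, which uses a conformal factor depending on $f$ as well, though not to reach a flat metric. Plane waves are known to be conformally Ricci flat (see \cite[Proposition 8.1]{Leistner}); here that rescaling is made before the metric is known to be a wave, and it produces the coordinates. The final substitution is the classical passage from Rosen to Brinkmann coordinates (see \cite{Blau}).

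Section~\ref{se:2} contains the lemma on the Schouten operator. Assertions (i) and (ii) are deduced from it in Sections~\ref{se:3} and \ref{se:4}, for $n\geq1$. Section~\ref{se:5} covers the elementary case of surfaces and discusses critical points.

\section{General formulae and the Schouten operator}\label{se:2}

Theorem~\ref{mainth} concerns only regular points of $f$. We therefore replace $M$ by a component of $\{df\neq0\}$ and assume that \emph{$M$ is connected and $df$ vanishes nowhere}. Until Section~\ref{se:5} we take $n\geq1$. Put
\[
\xi=\nabla f,\qquad q=g(\xi,\xi),\qquad \sigma=\frac{\tau}{2(n+1)},\qquad S=\frac1n(\Ric-\sigma\Id),
\]
where $\Ric$ is the Ricci operator. Thus $S$ is the Schouten operator, and its trace is $\sigma$. With the convention $R(X,Y)=[\nabla_X,\nabla_Y]-\nabla_{[X,Y]}$, the vanishing of the Weyl and Cotton tensors of a locally conformally flat metric reads
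\begin{gather}
R(X,Y)Z=g(Y,Z)SX-g(X,Z)SY+g(SY,Z)X-g(SX,Z)Y,\label{weyl}\\
(\nabla_XS)Y=(\nabla_YS)X.\label{codazzi}
\end{gather}
We also note that if two functions satisfy $dh=k\,df$, then both are locally functions of $f$. Indeed, in a chart having $f$ as a coordinate, $h=F(f)$ and $k=F'(f)$.

\begin{lemma}\label{le:schouten}
There are smooth functions $\alpha$, $\beta$ such that, with $\kappa=\lambda-\sigma-n\alpha$,
\begin{gather}
SX=\alpha X+\beta\,df(X)\,\xi,\qquad \nabla_X\xi=\kappa X-n\beta\,df(X)\,\xi,\label{form}\\
d\sigma=(\sigma-n\alpha)\,df,\qquad dq=2(\kappa-n\beta q)\,df,\qquad d\alpha=\beta\kappa\,df.\label{system}
\end{gather}
Locally, $\sigma$, $q$, $\alpha$, $\beta$ and $\kappa$ are functions of $f$.
\end{lemma}

\begin{proof}
Equation \eqref{soliton} says that $\nabla_X\xi=(\lambda-\sigma)X-nSX$. Differentiating and using \eqref{codazzi}, we get $R(X,Y)\xi=d\sigma(Y)X-d\sigma(X)Y$. Comparison with \eqref{weyl} gives
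\[
df(Y)\,SX-df(X)\,SY=\theta(Y)X-\theta(X)Y,\qquad\text{where }\ \theta=d\sigma-df\circ S.
\]
The distribution $\ker df$ has rank $n+1\geq2$. Taking independent $X,Y$ in it shows that $\theta$ vanishes on $\ker df$, so $\theta=\alpha\,df$ for a smooth function $\alpha$. Taking $df(X)=0$ and $df(Y)=1$ then gives $SX=\alpha X$. Hence the kernel of the symmetric form $g(S\,\cdot\,,\cdot)-\alpha g$ contains $\ker df$, and this form equals $\beta\,df\otimes df$ for a smooth function $\beta$. This proves \eqref{form}.

The trace of $S$ is $\sigma=(n+2)\alpha+\beta q$, so that
\[
d\sigma=\theta+df\circ S=(2\alpha+\beta q)\,df=(\sigma-n\alpha)\,df.
\]
The formula for $dq$ follows from $dq(X)=2g(\nabla_X\xi,\xi)$. These two equations show that $\sigma$, $\sigma-n\alpha$ and $q$ are locally functions of $f$, and hence so are $\alpha$ and $\kappa$.

Finally, insert \eqref{form} in \eqref{codazzi}, again with $df(X)=0$ and $df(Y)=1$. The terms $\beta\Hes_f(X,Y)\,\xi$ on the two sides cancel and $d\alpha(X)=0$, which leaves
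\[
d\beta(X)\,\xi+\beta\kappa X=d\alpha(Y)X .
\]
Choosing $X\in\ker df$ independent of $\xi$ gives $d\alpha(Y)=\beta\kappa$, that is, $d\alpha=\beta\kappa\,df$. It follows that $d\beta(X)=0$ for every $X\in\ker df$, so $\beta$ too is locally a function of $f$.
\end{proof}

\section{Non isotropic solitons}\label{se:3}

Where $q\neq0$, the function $f$ itself serves as a coordinate on the base.

\begin{proof}[Proof of Theorem~\ref{mainth}-(i)]
Let $N$ be a small connected piece of the level set $\{f=s_0\}$ through the given point. Since $df(\xi/q)=1$, the flow of $\xi/q$ identifies a neighborhood of the point with $I\times N$, in such a way that $f$ is the coordinate $s$ on $I$ and $\partial_s=\xi/q$. Thus $g=ds^2/q(s)+g_s$ for a family of metrics $g_s$ on $N$. For $X,Y$ tangent to $N$, \eqref{form} gives
\[
(\partial_sg_s)(X,Y)=\frac2q\,\Hes_f(X,Y)=\frac{2\kappa(s)}{q(s)}\,g_s(X,Y).
\]
Hence $g_s=\psi^2g_N$, where $g_N=g_{s_0}$ and $\psi=\exp\int_{s_0}^s\kappa/q$. With $dt=ds/\sqrt{|q|}$ and $\varepsilon=\operatorname{sign}q$ we obtain $g=\varepsilon\,dt^2+\psi^2g_N$.

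By \eqref{weyl} and \eqref{form}, nondegenerate planes tangent to $N$ have sectional curvature $2\alpha$ in $M$, and the second fundamental form of $N$ is $-(\kappa/q)\,g_N\otimes\xi$. By the Gauss equation, $g_N$ has sectional curvature $2\alpha+\kappa^2/q$. This is a function of $f$, so it is constant on $N$.
\end{proof}

\section{Isotropic solitons}\label{se:4}

We first determine the Ricci tensor.

\begin{lemma}\label{le:steady}
If $q=0$ on a non-empty open set $\mathcal U$, then $\lambda=0$, and on all of $M$ one has $q=0$ and $\rho=-\Hes_f=n\beta\,df\otimes df$.
\end{lemma}

\begin{proof}
On $\mathcal U$ we have $\sigma=(n+2)\alpha$, and the equation for $dq$ gives $0=\kappa=\lambda-2(n+1)\alpha$. So $\alpha$ and $\sigma$ are constant there, and $0=d\sigma=2\alpha\,df$. Thus $\alpha=\sigma=0$ on $\mathcal U$, and $\lambda=0$.

Now $\kappa=-\sigma-n\alpha$ on $M$. Along any curve, \eqref{system} is therefore a homogeneous linear system of ordinary differential equations for $(\sigma,q,\alpha)$, with $\beta$ as a coefficient. As $M$ is connected, these three functions vanish everywhere, and \eqref{form} gives the claim.
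\end{proof}

Recall that under a conformal change $\tilde g=\varphi^{-2}g$, the Ricci tensor and the Hessian of a function $w$ become (cf.\ \cite[Theorem 1.159]{Besse})
\begin{equation}\label{conformal}
\begin{aligned}
\tilde\rho&=\rho+n\varphi^{-1}\Hes_\varphi+\left(\varphi^{-1}\Delta\varphi-(n+1)\varphi^{-2}g(\nabla\varphi,\nabla\varphi)\right)g,\\
\widetilde{\Hes}_w&=\Hes_w+\varphi^{-1}\left(d\varphi\otimes dw+dw\otimes d\varphi-g(\nabla\varphi,\nabla w)\,g\right),
\end{aligned}
\end{equation}
where $\Delta\varphi$ is the trace of $\Hes_\varphi$.

\begin{proof}[Proof of Theorem~\ref{mainth}-(ii)]
We work near an arbitrary point of $M$, where $\beta=\beta(f)$. Let $u=F(f)$, with $F'=\exp\int n\beta\,df$. By Lemma~\ref{le:steady}, $\Hes_u=(F''-n\beta F')\,df\otimes df=0$, so $du$ is null and parallel. Write $f=f_0(u)$ and define $a=f_0''/n$. Then
\[
\rho=-\Hes_f=-n\,a(u)\,du^2 .
\]

Choose a positive local solution $\varphi(u)$ of $\varphi''=a\varphi$ and a function $w(u)$ with $w'=\varphi^{-2}$, and let $\tilde g=\varphi^{-2}g$. Since $du$ is null and parallel, the multiples of $g$ in \eqref{conformal} vanish, and
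\[
\tilde\rho=n\Big(\frac{\varphi''}{\varphi}-a\Big)du^2=0,\qquad
\widetilde{\Hes}_w=\Big(w''+2\frac{\varphi'}{\varphi}w'\Big)du^2=0 .
\]
Being Ricci flat and locally conformally flat, $\tilde g$ is flat. The form $dw$ is null and $\tilde g$-parallel, so $w$ belongs to a system of linear coordinates in which $\tilde g=2\,dw\,dz+\sum dy_i^2$. Since $\varphi^2dw=du$,
\[
g=2\,du\,dz+\varphi(u)^2\sum dy_i^2 .
\]
Set $h=\varphi'/\varphi$ and pass to the coordinates $u$, $\ x_i=\varphi y_i$, $\ v=z-\frac12h\sum x_i^2$. Then
\[
\varphi\,dy_i=dx_i-hx_i\,du,\qquad dz=dv+h\sum x_i\,dx_i+\tfrac12h'\sum x_i^2\,du .
\]
On substituting, the terms in $du\,dx_i$ cancel and
\[
g=2\,du\,dv+(h'+h^2)\sum x_i^2\,du^2+\sum dx_i^2 .
\]
This is \eqref{wave}, because $h'+h^2=\varphi''/\varphi=a$.
\end{proof}

\begin{remark}\rm
The signature was used only to write down the flat metric $\tilde g$. Theorem~\ref{mainth} therefore holds in any signature, with $\sum\varepsilon_ix_i^2$ and $\sum\varepsilon_i\,dx_i^2$ in \eqref{wave} for suitable signs $\varepsilon_i$. For (i) this was observed in \cite{BG}, where the isotropic case in signature $(2,2)$ is described by means of Riemannian extensions.
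\end{remark}

\section{Surfaces and critical points}\label{se:5}

\subsection{Two-dimensional solitons}
Let $n=0$, with $M$ connected and $df\neq0$ as before. Now \eqref{soliton} reads $\nabla_X\xi=\kappa X$ with $\kappa=\lambda-\frac\tau2$, so $dq=2\kappa\,df$. The identity
\[
d\kappa(X)Y-d\kappa(Y)X=R(X,Y)\xi=\tfrac\tau2\left(df(Y)X-df(X)Y\right)
\]
gives $d\tau=\tau\,df$. Thus $\kappa$ and $q$ are locally functions of $f$, and the first paragraph of the proof in Section~\ref{se:3} yields (i), with $N$ a curve. If $q=0$ on $\mathcal U$, then $\kappa=0$ there, so $\tau=2\lambda$ is constant on $\mathcal U$. The equation $d\tau=\tau\,df$ forces $\tau=\lambda=0$, first on $\mathcal U$ and then on $M$. Hence $g$ is flat and $df$ is parallel and null. Locally $g=2\,du\,dv$ with $u=f$, which is (ii).

\subsection{Critical points of the potential function}\label{se:critical}
This subsection is not part of the proof. It explains why (ii) is stated at regular points. A constant function on de Sitter space gives a soliton with $\|\nabla f\|=0$ that is neither steady nor a plane wave. The conclusion can also fail at a critical point of a nonconstant potential, as follows.

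Let $n\geq1$, let $\eta=2\,du\,dv+\sum dx_i^2$ be the Minkowski metric, and let $B$ be the coordinate unit ball. For any function $F$, the metric $\eta+\frac1nF''(u)\sum x_i^2\,du^2$ with potential $F(u)$ is a locally conformally flat steady soliton, in which $du$ is null and parallel. The same construction applies to any null linear form in place of $u$. Choose pairwise non proportional null linear forms $u_j$ with $|u_j-u|<2^{-j-3}$ on $B$, and nonzero bump functions $F_j$ supported in $\{s:|s-2^{-j}|<2^{-j-3}\}$. The corresponding perturbations of $\eta$ are supported in disjoint slabs of $B$, which accumulate only on $\{u=0\}$.

If the $F_j$ are small enough, the sum of the perturbations and the sum $f=\sum F_j(u_j)$ converge with all their derivatives. They define a locally conformally flat steady soliton with $\|\nabla f\|=0$ off $\{u=0\}$, and by continuity on all of $B$. Suppose that its metric had the form \eqref{wave} near the origin. Then $\rho$ would be a multiple of $\omega\otimes\omega$ there, for a parallel $1$-form $\omega\neq0$. In the $j$-th slab $\rho=-F_j''(u_j)\,du_j^2$, so for large $j$ the form $\omega$ would be a constant multiple of $du_j$ in that slab and in the two adjacent flat gaps. This makes $du_j$ and $du_{j+1}$ proportional, a contradiction.

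\end{document}
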